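\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[$L^2$-stability of KdV solitons]{$L^2$-stability of KdV solitons via a pointwise comparison with a small solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Merle and Vega on orbital and
asymptotic stability of KdV $1$-solitons in $L^2(\R)$, in the quantitative
form stated by Mizumachi and Tzvetkov. We show that the difference between the
solution and a soliton is bounded pointwise, at every time, by a multiple of
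$|q|+e^{-b|\cdot|}*|q|$, where $q$ is the small solution given by the
B\"acklund transformation. The theorem then follows from the conservation of
$\|q\|_{L^2}$ and Kato's virial identity for $q$. The only result on the
equation that we quote is its well-posedness. The same proof gives the theorem
of Mizumachi and Tzvetkov for the modified KdV equation.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
This article concerns real-valued solutions of
\begin{equation}
\label{eq:gKdV}
\pd_tu+\pd_x^3u+3\pd_x(u^p)=0\,,\quad (t,x)\in\R\times\R\,,
\end{equation}
which is the KdV equation for $p=2$ and the modified KdV (mKdV) equation for
$p=3$. The $1$-soliton of speed $c>0$ is $\varphi_c(x-ct)$, where
$$\varphi_c(x)=\frac c2\sech^2\frac{\sqrt c\,x}{2}\quad\text{if $p=2$,}\qquad
\varphi_c(x)=\sqrt{\frac{2c}{3}}\sech(\sqrt c\,x)\quad\text{if $p=3$.}$$
In both cases
\begin{equation}
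\label{eq:profile}
\varphi_c''-c\varphi_c+3\varphi_c^p=0\,.
\end{equation}

Orbital stability of KdV solitons in $H^1(\R)$ goes back to Benjamin
(\cite{Be}) and Bona (\cite{Bo}). Asymptotic stability was proved by Pego and
Weinstein (\cite{PW}) in exponentially weighted spaces and by Martel and Merle
(\cite{MM}) in the energy space.

For perturbations in $L^2(\R)$ the energy is not available. Merle and Vega
(\cite{MV}) treated this case by lifting the solution, through the Miura
transformation, to a solution of the defocusing mKdV equation near a kink, and
adapting the method of Martel and Merle to the kink. Buckmaster and Koch
(\cite{BK}) reached $H^{-1}(\R)$ by a weighted energy estimate for the kink,
which rests on the coercivity of a quadratic form. For $N$-solitons see
\cite{AMV,KV}. Mizumachi and Tzvetkov (\cite{MT14}) gave a proof without the
Miura transformation, based on the spectral theorem of \cite{PW} for the
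linearized operator. We will prove the theorem in their formulation.

\begin{thm}[\cite{MV,MT14}]
\label{thm:1}
Let $p=2$ and $0<\sigma<c_0$. There are $C>0$ and $\delta\in(0,1)$ with the
following property. If $u$ solves \eqref{eq:gKdV} with
$u(0)=\varphi_{c_0}+v_0$ and $\|v_0\|_{L^2}<\delta$, then for some $c_+>0$ and
some $C^1$-function $x(t)$,
\begin{gather}
\label{eq:os}
\sup_{t\ge0}\|u(t)-\varphi_{c_0}(\cdot-x(t))\|_{L^2}\le C\|v_0\|_{L^2}\,,\\
\label{eq:speed-lim}
\lim_{t\to\infty}\dot x(t)=c_+\,,\\
\label{eq:speed}
|c_+-c_0|+\sup_{t\ge0}|\dot x(t)-c_0|\le C\|v_0\|_{L^2}\,,\\
\label{eq:as}
\lim_{t\to\infty}\|u(t)-\varphi_{c_+}(\cdot-x(t))\|_{L^2(x\ge\sigma t)}=0\,.
\end{gather}
\end{thm}

The argument covers the second theorem of \cite{MT14} at the same time.

\begin{thm}[\cite{MT14}]
\label{thm:2}
Theorem~\ref{thm:1} holds for $p=3$ if the hypothesis on $v_0$ is replaced by
$v_0\in H^1(\R)$ and $\|v_0\|_{L^2}^{3/4}\|v_0\|_{H^1}^{1/4}<\delta$.
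\end{thm}

\begin{rem}
In \cite{MT14} the right hand side of \eqref{eq:os} is
$C\|v_0\|_{L^2}^{1/2}$. This is implied by \eqref{eq:os}, because
$\|v_0\|_{L^2}<\delta<1$ in both theorems.
\end{rem}

Both theorems come from one inequality. We will find a solution $q$ of
\eqref{eq:gKdV} with $\|q(t)\|_{L^2}\lesssim\|v_0\|_{L^2}$, and for each $t$ a
point $z(t)$, such that
\begin{equation}
\label{eq:key0}
|u(t)-\varphi_{c_+}(\cdot-z(t))|\lesssim |q(t)|+e^{-b|\cdot|}*|q(t)|
\quad\text{a.e. on $\R$,}
\end{equation}
where $b>0$. Taking the $L^2(\R)$-norm gives orbital stability. Taking the
$L^2(x\ge\sigma t)$-norm gives asymptotic stability, because small solutions
leave this region.

The function $q$ is the classical B\"acklund transform of $u$
(\cite{Mi,WE,Wa}). Deducing the stability of a soliton from that of the zero
solution in this way is a known idea (\cite{MP,MPel,HW,AM,KT}). The closest
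work is \cite{MT12}, on the KP-II equation on $\R\times\T$. There Mizumachi
and Tzvetkov lift the solution as in \cite{MV}, solve the Cauchy problem for
the modified equation around the kink, and prove that the kink is stable. They
also observe that $c_+$ is fixed by the lift and that monotonicity is needed
only for small solutions. We use both observations. Lemma~\ref{lem:lift} for
$p=2$ is the lift of \cite{MV,MT12}, and Lemma~\ref{lem:virial} is a standard
consequence of Kato's identity (\cite{K}) that also appears in \cite{MT14}. We
include their proofs.

The simplification is that the Cauchy theory and the stability theory of the
kink both disappear. The lift at time $t$ is given by a formula in $u$ and $q$
(Lemma~\ref{lem:flow}), and \eqref{eq:key0} follows by integrating a first
order ODE in $x$ from a zero of the lift (Lemma~\ref{lem:ode}). This is done
at each time separately, and it does not require knowing beforehand that
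$u(t)$ is near a soliton. Hence we need no continuation argument in time, no
coercivity estimate, no Liouville theorem and no information on the linearized
flow. Unlike the argument of \cite{MT14}, ours is tied to equations that have
a B\"acklund transformation.

We end the introduction with our conventions. Let $X=L^2(\R)$ if $p=2$ and
$X=H^1(\R)$ if $p=3$, and let $H^\infty=\bigcap_kH^k(\R)$. By a solution we
mean the one given by the following well-posedness theorem
(\cite{Bou,KPV}). Every datum in $X$ gives a global solution $u\in C(\R;X)$,
and for each $T>0$ the map $u(0)\mapsto u$ is continuous from $X$ to
$C([-T,T];X)$. Data in $H^\infty$ give solutions in $C^1(\R;H^k)$ for all $k$.
The $L^2$-norm is conserved, and for data in $H^1$ so is the energy
$\int_\R(\frac12u_x^2-\frac3{p+1}u^{p+1})\,dx$.

We write $\la f,g\ra=\int_\R fg\,dx$ and
$$\eps=\|v_0\|_{L^2}\,,\qquad b=\sqrt{c_0}/4\,,\qquad K(x)=e^{-b|x|}\,.$$
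The speed $c$ always lies in $(c_0/4,4c_0)$. The constants implicit in
$\lesssim$ and $O(\cdot)$, and all smallness conditions, depend only on $p$,
$c_0$ and $\sigma$.

\section{The B\"acklund transformation around $1$-solitons}
\label{sec:backlund}
In this section we construct the transformation at $t=0$ and show that the
flow preserves it. Let
\begin{alignat*}{3}
G_c(w)&=\frac c4-w^2\,,&\qquad
\psi_c(x)&=\frac{\sqrt c}2\tanh\frac{\sqrt c\,x}2&\qquad&\text{if $p=2$,}\\
G_c(w)&=\sqrt{\frac c6}\cos(\sqrt6\,w)\,,&
\psi_c(x)&=\frac1{\sqrt6}\arctan\sinh(\sqrt c\,x)&&\text{if $p=3$,}
\end{alignat*}
and define
$$M_c^\pm(w)=G_c(w)\pm\pd_xw\,.$$
In both cases $G_c''$ is bounded, and
\begin{equation}
\label{eq:kink}
\psi_c'=G_c(\psi_c)=\tfrac12\varphi_c\,,\qquad
G_c'(\psi_c)=\varphi_c'/\varphi_c=O(1)\,.
\end{equation}
Therefore
\begin{equation}
\label{eq:M}
M_c^+(\psi_c+r)=\varphi_c+N_c(r)+r'\,,\qquad M_c^-(\psi_c+r)=N_c(r)-r'\,,
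\end{equation}
where $N_c(r)=G_c(\psi_c+r)-G_c(\psi_c)$. Explicitly,
$$N_c(r)=\begin{cases}
-2\psi_cr-r^2&\text{if $p=2$,}\\
\sqrt{c/6}\,\bigl\{\sech(\sqrt c\,x)(\cos\sqrt6\,r-1)
-\tanh(\sqrt c\,x)\sin\sqrt6\,r\bigr\}&\text{if $p=3$.}
\end{cases}$$
For $k\ge1$ the space $H^k$ is a Banach algebra, so $N_c(r)\in H^k$ depends
smoothly on $r\in H^k$ and $c$. Finally, $\frac12e^{|s|}\le\cosh s\le e^{|s|}$
and $\sqrt c\ge2b$ give
\begin{equation}
\label{eq:kernel}
\frac{\varphi_c(x)}{\varphi_c(y)}\le4e^{-2b|x-y|}
\quad\text{if $y$ lies between $0$ and $x$.}
\end{equation}

\begin{lmm}
\label{lem:lift}
If $v_0\in X$ and $\eps$ is small, there are $c_+$ and $r_0\in H^{p-1}$ such
that
$$M_{c_+}^+(\psi_{c_+}+r_0)=\varphi_{c_0}+v_0\,,\qquad
|c_+-c_0|+\|r_0\|_{H^1}\lesssim\eps\,.$$
\end{lmm}
\begin{proof}
The map $F(r,c)=M_c^+(\psi_c+r)$ is smooth from $H^1\times(c_0/4,4c_0)$ to
$L^2$, and $F(0,c_0)=\varphi_{c_0}$. Write $\varphi=\varphi_{c_0}$ and
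$\xi=\pd_c\varphi_c|_{c=c_0}$. Then $\la\xi,\varphi\ra>0$, since
$\|\varphi_c\|_{L^2}^2$ is proportional to a positive power of $c$. By
\eqref{eq:kink}, the equation $DF(0,c_0)(r,\gamma)=f\in L^2$ reads
$$(\varphi r)'=\varphi g\,,\qquad g=f-\gamma\xi\,.$$
Its only possible solution in $H^1\times\R$ is
$$\gamma=\frac{\la f,\varphi\ra}{\la\xi,\varphi\ra}\,,\qquad
r(x)=\int_{-\infty}^x\frac{\varphi(y)}{\varphi(x)}g(y)\,dy
=-\int_x^\infty\frac{\varphi(y)}{\varphi(x)}g(y)\,dy\,.$$
Apply \eqref{eq:kernel} to the first integral if $x<0$ and to the second if
$x\ge0$. This gives $|r|\le4K*|g|$, so $r\in L^2$ and
$r'=g-(\varphi'/\varphi)r\in L^2$. Hence $DF(0,c_0)$ is an isomorphism, and
the inverse function theorem provides $c_+$ and $r_0\in H^1$ with the stated
bound. If $p=3$, then $v_0\in H^1$, and \eqref{eq:M} shows that $r_0'\in H^1$.
\end{proof}

To propagate this relation we show that its defect solves a homogeneous linear
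equation. Compare \cite{MP}, where a linearized B\"acklund relation is
propagated.

\begin{lmm}
\label{lem:flow}
Let $w_0\in\psi_c+H^\infty$, and let $u$ and $q$ solve \eqref{eq:gKdV} with
$u(0)=M_c^+(w_0)$ and $q(0)=M_c^-(w_0)$. Then for every $t\in\R$ there is
$w(t)\in\psi_c+H^\infty$ such that $u(t)=M_c^+(w(t))$ and $q(t)=M_c^-(w(t))$.
\end{lmm}
\begin{proof}
Both data belong to $H^\infty$ by \eqref{eq:M}. Put $h=(u+q)/2$ and
$$w(t)=w_0-\frac12\int_0^t\bigl\{\pd_x^2(u-q)+3(u^p-q^p)\bigr\}(s)\,ds\,.$$
Then $w-\psi_c\in C^1(\R;H^k)$ for all $k$, and $2w_x=u-q$ by
\eqref{eq:gKdV}. Thus $u=h+w_x$ and $q=h-w_x$, and we must show that
$D=h-G_c(w)$ vanishes. Note that $D\in C^1(\R;H^k)$ for all $k$ and $D(0)=0$.

We have
$$w_t+w_{xxx}=-\tfrac32(u^p-q^p)\,,\qquad
h_t+h_{xxx}=-\tfrac32\pd_x(u^p+q^p)\,.$$
Let $L=\pd_t+\pd_x^3+V\pd_x$, where $V=6h$ if $p=2$ and $V=9(h^2+w_x^2)$ if
$p=3$. We substitute $u=h+w_x$ and $q=h-w_x$ above and use the chain rule
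$$L(G_c(w))=G_c'(w)Lw+3G_c''(w)w_xw_{xx}+G_c'''(w)w_x^3\,.$$
Since $G_c''=-2$ for $p=2$ and $G_c''=-6G_c$ for $p=3$, we find
\begin{alignat*}{4}
Lw&=0\,,&\quad Lh&=-6w_xw_{xx}\,,&\quad L(G_c(w))&=-6w_xw_{xx}
&\quad&\text{if $p=2$,}\\
Lw&=6w_x^3\,,&\quad Lh&=-18hw_xw_{xx}\,,&\quad L(G_c(w))&=-18G_c(w)w_xw_{xx}
&\quad&\text{if $p=3$.}
\end{alignat*}
So $LD=-18(p-2)w_xw_{xx}D$, and
$$\frac d{dt}\int_\R D^2\,dx=\int_\R\{V_x-36(p-2)w_xw_{xx}\}D^2\,dx\,.$$
The factor in braces is bounded on $[-T,T]\times\R$ for each $T$. Gronwall's
inequality gives $D=0$.
\end{proof}

\section{The pointwise estimate of the remainder}
\label{sec:pointwise}
In this section we prove \eqref{eq:key0}. The main step involves no time
variable.

\begin{lmm}
\label{lem:ode}
There is $\eta>0$ with the following property. If $w\in C^1(\R)$ vanishes at a
point $z$ and $q=M_c^-(w)$ satisfies $\|q\|_{L^2}\le\eta$, then
$$|M_c^+(w)-\varphi_c(\cdot-z)|\lesssim|q|+K*|q|\quad\text{on $\R$.}$$
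\end{lmm}
\begin{proof}
We may take $z=0$. Let $r=w-\psi_c$. By \eqref{eq:M}, \eqref{eq:kink} and
Taylor's formula,
\begin{equation}
\label{eq:r}
r'=\Bigl(\frac{\varphi_c'}{\varphi_c}+\theta\Bigr)r-q\,,\qquad r(0)=0\,,
\end{equation}
where $\theta$ is continuous, $|\theta|\le A|r|$, and $A$ is a bound for
$|G_c''|$. Hence
$$r(x)=-\int_0^x\frac{\varphi_c(x)}{\varphi_c(y)}
\exp\Bigl(\int_y^x\theta(s)\,ds\Bigr)q(y)\,dy\,.$$
Let $I$ be the largest open interval containing $0$ on which $A|r|<b$. By
\eqref{eq:kernel},
\begin{equation}
\label{eq:rbound}
|r|\le4K*|q|\le4\|K\|_{L^2}\,\eta\quad\text{on $I$.}
\end{equation}
Choose $\eta=b/(8A\|K\|_{L^2})$. Then $A|r|\le b/2$ on $I$, so $I$ has no
finite endpoint and \eqref{eq:rbound} holds on $\R$. Finally,
$M_c^+(w)-\varphi_c=q+2r'$ by \eqref{eq:M}, and $|r'|\lesssim|r|+|q|$ by
\eqref{eq:r}.
\end{proof}

\begin{prp}
\label{prop:key}
Let $v_0$ and $c_+$ be as in Lemma~\ref{lem:lift}, with $\eps$ small, and let
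$u$ solve \eqref{eq:gKdV} with $u(0)=\varphi_{c_0}+v_0$. There are a solution
$q\in C(\R;X)$ of \eqref{eq:gKdV} with $\|q(t)\|_{L^2}\lesssim\eps$ and, for
each $t\in\R$, a point $z(t)$ such that
$v(t):=u(t)-\varphi_{c_+}(\cdot-z(t))$ satisfies
\begin{equation}
\label{eq:key}
|v(t)|\lesssim|q(t)|+K*|q(t)|\quad\text{a.e. on $\R$.}
\end{equation}
In particular, $\|v(t)\|_{L^2}\lesssim\eps$ for all $t$.
\end{prp}
\begin{proof}
Let $q$ be the solution with $q(0)=M_{c_+}^-(\psi_{c_+}+r_0)$. By \eqref{eq:M},
$q(0)\in X$ and $\|q(t)\|_{L^2}=\|q(0)\|_{L^2}\lesssim\eps$. Take
$r_n\in H^\infty$ converging to $r_0$ in $H^{p-1}$, and let $u_n$, $q_n$, $w_n$
be given by Lemma~\ref{lem:flow} with $c=c_+$ and initial lift
$\psi_{c_+}+r_n$.

Fix $t$. By \eqref{eq:M} and well-posedness, $u_n(t)\to u(t)$ and
$q_n(t)\to q(t)$ in $L^2$. The limits of $w_n(t)$ at $\pm\infty$ are those of
$\psi_{c_+}$ and have opposite signs, so $w_n(t)$ has a zero $z_n$. For large
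$n$, Lemma~\ref{lem:ode} gives
\begin{equation}
\label{eq:keyn}
|u_n(t)-\varphi_{c_+}(\cdot-z_n)|\lesssim|q_n(t)|+K*|q_n(t)|\,.
\end{equation}
The sequence $z_n$ is bounded. Otherwise a subsequence of
$u_n(t)-\varphi_{c_+}(\cdot-z_n)$ would converge weakly to $u(t)$, and
\eqref{eq:keyn} would give
$\|\varphi_{c_0}+v_0\|_{L^2}=\|u(t)\|_{L^2}\lesssim\eps$, which is false for
small $\eps$. So along a subsequence $z_n$ has a limit $z(t)$, and $u_n(t)$ and
$q_n(t)$ converge a.e. Since $K*|q_n(t)|\to K*|q(t)|$ uniformly, we obtain
\eqref{eq:key}. The last assertion follows from Young's inequality.
\end{proof}

\section{The modulation equation for the phase shift}
\label{sec:modulation}
The function $z(t)$ need not be continuous. In this section we replace it by a
$C^1$-function, using the usual orthogonality condition. The error is measured
by
$$m(t):=\|K(\cdot-z(t))\,v(t)\|_{L^2}\lesssim\eps\,.$$

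\begin{lmm}
\label{lem:modulation}
Under the hypotheses of Theorem~\ref{thm:1} or \ref{thm:2} with $\delta$ small,
there is a function $x\in C^1(\R)$ such that
$$|x(t)-z(t)|+|\dot x(t)-c_+|\lesssim m(t)\quad\text{for all $t$.}$$
\end{lmm}
\begin{proof}
Write $\varphi=\varphi_{c_+}$, and note that $|\varphi^{(k)}|\lesssim K^2$ for
$0\le k\le4$. Let $H(t,y)=\la u(t),\varphi'(\cdot-y)\ra$. By \eqref{eq:gKdV},
$H$ is of class $C^1$, since $u\in C(\R;L^2)$ and $u^p\in C(\R;L^1)$. We have
$$|H(t,z(t))|=|\la v(t),\varphi'(\cdot-z(t))\ra|\lesssim m(t)\,,\qquad
\pd_yH(t,y)=\|\varphi'\|_{L^2}^2+O(\eps+|y-z(t)|)\,.$$
Fix $\rho\in(0,1)$, independent of $\delta$, so that $\pd_yH\gtrsim1$ on the
interval $|y-z(t)|\le\rho$. For small $\delta$, the function $H(t,\cdot)$ has
exactly one zero $x(t)$ in this interval, and $|x(t)-z(t)|\lesssim m(t)$. In
particular $|x(t)-z(t)|\le\rho/4$.

Fix $t_0$. For $t$ near $t_0$,
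$$\|\varphi(\cdot-z(t))-\varphi(\cdot-z(t_0))\|_{L^2}
\le\|u(t)-u(t_0)\|_{L^2}+O(\eps)\lesssim\delta\,.$$
This forces $|z(t)-z(t_0)|\le\rho/4$, because
$\|\varphi(\cdot-y)-\varphi\|_{L^2}\gtrsim1$ for $|y|\ge\rho/4$. The implicit
function theorem gives a $C^1$ curve of zeros of $H$ through $(t_0,x(t_0))$.
For $t$ near $t_0$ this curve is within $\rho$ of $z(t)$, so it equals $x(t)$.
Hence $x\in C^1$ and
\begin{equation}
\label{eq:mod}
\dot x(t)-c_+=-\frac{\pd_tH+c_+\pd_yH}{\pd_yH}(t,x(t))\,.
\end{equation}

By \eqref{eq:gKdV}, the numerator is
$$\la u,(\varphi^{(4)}-c_+\varphi'')(\cdot-x(t))\ra
+3\la u^p,\varphi''(\cdot-x(t))\ra\,.$$
By \eqref{eq:profile}, this expression vanishes when $u$ is replaced by
$\varphi(\cdot-z(t))$. Subtracting, we get
$$|\dot x(t)-c_+|\lesssim\la K(\cdot-z(t))^2,|v|+|v|^p\ra
\lesssim\bigl(1+\|v^{p-1}\|_{L^2}\bigr)m(t)\,.$$
This proves the lemma for $p=2$.

For $p=3$ it remains to bound $\|v\|_{L^4}$. The inequality
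$\|f\|_{L^4}^4\le\|f\|_{L^2}^3\|f'\|_{L^2}$ and the two conservation laws give
$\|u_x(t)\|_{L^2}^2\le\|u_x(0)\|_{L^2}^2+O(\|u_x(t)\|_{L^2})$. Thus
$\|v_x(t)\|_{L^2}\lesssim1+\|v_0\|_{H^1}$, and the same inequality yields
$\|v(t)\|_{L^4}^4\lesssim\eps^3(1+\|v_0\|_{H^1})\le\delta^3+\delta^4$.
\end{proof}

\section{The virial estimate of $q$}
\label{sec:virial}
In this section we use Kato's identity (\cite{K}) to show that a small solution
is left behind by the soliton.

\begin{lmm}
\label{lem:virial}
If $q\in C(\R;X)$ solves \eqref{eq:gKdV} and $\|q(0)\|_{L^2}$ is small, then
$$\lim_{t\to\infty}\|q(t)\|_{L^2(x\ge\sigma t/2)}=0\,.$$
\end{lmm}
\begin{proof}
Let $a=\sqrt{\sigma/32}$, $R\in\R$ and
$\chi(t,x)=1+\tanh\bigl(a(x-\sigma t/4-R)\bigr)$. Then $\chi_x>0$,
$|\chi_{xx}|\le2a\chi_x$ and $|\chi_{xxx}|\le4a^2\chi_x=\sigma\chi_x/8$.
Assume first that $q(0)\in H^\infty$, and put
$J=\int_\R\chi_x(q_x^2+q^2)\,dx$. Integration by parts gives
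\begin{align*}
\frac d{dt}\int_\R\chi q^2\,dx
&=\int_\R\Bigl\{-3\chi_xq_x^2+\Bigl(\chi_{xxx}-\frac\sigma4\chi_x\Bigr)q^2
+\frac{6p}{p+1}\chi_xq^{p+1}\Bigr\}\,dx\\
&\le-\min\{3,\sigma/8\}J+6\int_\R\chi_x|q|^{p+1}\,dx\,.
\end{align*}
Since $\|\chi_xq^2\|_{L^\infty}\le\|\pd_x(\chi_xq^2)\|_{L^1}\lesssim J$, we have
$\int_\R\chi_xq^4\,dx\lesssim\|q\|_{L^2}^2J$, and then
$\int_\R\chi_x|q|^3\,dx\lesssim\|q\|_{L^2}J$ by the Schwarz inequality. As
$\|q\|_{L^2}$ is small, $\int_\R\chi q^2\,dx$ is nonincreasing in $t$. By
approximation the same is true for $q(0)\in X$. For a given $t>0$, we choose
$R=\sigma t/4$ and obtain
$$\|q(t)\|_{L^2(x\ge\sigma t/2)}^2
\le\int_\R\bigl\{1+\tanh\bigl(a(x-\sigma t/4)\bigr)\bigr\}q(0,x)^2\,dx\,.$$
The right hand side tends to $0$ by dominated convergence.
\end{proof}

\section{Proof of Theorems~\ref{thm:1} and \ref{thm:2}}
\label{sec:thms}
Take $c_+$ from Lemma~\ref{lem:lift}, $q$, $z$ and $v$ from
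Proposition~\ref{prop:key}, and $x(t)$ from Lemma~\ref{lem:modulation}. Since
$|c_+-c_0|+m(t)\lesssim\eps$, Lemma~\ref{lem:modulation} gives
\eqref{eq:speed} and
$$\|u(t)-\varphi_{c_0}(\cdot-x(t))\|_{L^2}
\lesssim\|v(t)\|_{L^2}+|x(t)-z(t)|+|c_+-c_0|\lesssim\eps\,,$$
which is \eqref{eq:os}.

Next, we split $q(t)$ in \eqref{eq:key} at the point $\sigma t/2$. By Young's
inequality and Lemma~\ref{lem:virial},
\begin{equation}
\label{eq:vlim}
\|v(t)\|_{L^2(x\ge\sigma t)}\lesssim\|q(t)\|_{L^2(x\ge\sigma t/2)}
+e^{-b\sigma t/2}\|q(t)\|_{L^2}\to0\quad\text{as $t\to\infty$.}
\end{equation}
For small $\delta$, \eqref{eq:speed} implies $\dot x(t)\ge(c_0+\sigma)/2$. As
$x(t)-z(t)$ is bounded, $z(t)-\sigma t\to\infty$. Hence, for large $t$,
$$m(t)\le\|v(t)\|_{L^2(x\ge\sigma t)}
+e^{-b(z(t)-\sigma t)}\|v(t)\|_{L^2}\to0\,.$$
Lemma~\ref{lem:modulation} now gives \eqref{eq:speed-lim} and
$x(t)-z(t)\to0$. The latter and \eqref{eq:vlim} give \eqref{eq:as}. Both
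theorems are proved. \qed

\begin{thebibliography}{99}
\bibitem{AM} M.~A. Alejo and C.~Mu\~noz, \emph{Dynamics of complex-valued
modified KdV solitons with applications to the stability of breathers},
Anal. PDE \textbf{8} (2015), 629--674.

\bibitem{AMV} M.~A. Alejo, C.~Mu\~noz and L.~Vega, \emph{The Gardner equation
and the $L^2$-stability of the $N$-soliton solution of the Korteweg--de Vries
equation}, Trans. Amer. Math. Soc. \textbf{365} (2013), 195--212.

\bibitem{Be} T.~B. Benjamin, \emph{The stability of solitary waves},
Proc. Roy. Soc. London Ser. A \textbf{328} (1972), 153--183.

\bibitem{Bo} J.~L. Bona, \emph{On the stability theory of solitary waves},
Proc. Roy. Soc. London Ser. A \textbf{344} (1975), 363--374.

\bibitem{Bou} J.~Bourgain, \emph{Fourier transform restriction phenomena for
certain lattice subsets and applications to nonlinear evolution equations.
II. The KdV-equation}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

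\bibitem{BK} T.~Buckmaster and H.~Koch, \emph{The Korteweg--de Vries equation
at $H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{32} (2015), 1071--1098.

\bibitem{HW} A.~Hoffman and C.~E. Wayne, \emph{Orbital stability of localized
structures via B\"acklund transformations}, arXiv:1211.2836.

\bibitem{K} T.~Kato, \emph{On the Cauchy problem for the (generalized)
Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math.
Suppl. Stud. \textbf{8} (1983), 93--128.

\bibitem{KPV} C.~E. Kenig, G.~Ponce and L.~Vega, \emph{Well-posedness and
scattering results for the generalized Korteweg--de Vries equation via the
contraction principle}, Comm. Pure Appl. Math. \textbf{46} (1993), 527--620.

\bibitem{KV} R.~Killip and M.~Vi\c{s}an, \emph{Orbital stability of KdV
multisolitons in $H^{-1}$}, arXiv:2009.06746.

\bibitem{KT} H.~Koch and D.~Tataru, \emph{Multisolitons for the cubic NLS in
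1-d and their stability}, arXiv:2008.13352.

\bibitem{MM} Y.~Martel and F.~Merle, \emph{Asymptotic stability of solitons
for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal.
\textbf{157} (2001), 219--254.

\bibitem{MV} F.~Merle and L.~Vega, \emph{$L^2$ stability of solitons for KdV
equation}, Int. Math. Res. Not. (2003), no.~13, 735--753.

\bibitem{Mi} R.~M. Miura, \emph{Korteweg--de Vries equation and
generalizations. I. A remarkable explicit nonlinear transformation},
J. Math. Phys. \textbf{9} (1968), 1202--1204.

\bibitem{MP} T.~Mizumachi and R.~L. Pego, \emph{Asymptotic stability of Toda
lattice solitons}, Nonlinearity \textbf{21} (2008), 2099--2111.

\bibitem{MPel} T.~Mizumachi and D.~Pelinovsky, \emph{B\"acklund transformation
and $L^2$-stability of NLS solitons}, Int. Math. Res. Not. (2012), no.~9,
2034--2067.

\bibitem{MT12} T.~Mizumachi and N.~Tzvetkov, \emph{Stability of the line
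soliton of the KP-II equation under periodic transverse perturbations},
Math. Ann. \textbf{352} (2012), 659--690; arXiv:1008.0812.

\bibitem{MT14} T.~Mizumachi and N.~Tzvetkov, \emph{$L^2$-stability of solitary
waves for the KdV equation via Pego and Weinstein's method}, RIMS
K\^oky\^uroku Bessatsu \textbf{B49} (2014), 33--63; arXiv:1403.5321.

\bibitem{PW} R.~L. Pego and M.~I. Weinstein, \emph{Asymptotic stability of
solitary waves}, Comm. Math. Phys. \textbf{164} (1994), 305--349.

\bibitem{Wa} M.~Wadati, \emph{B\"acklund transformation for solutions of the
modified Korteweg--de Vries equation}, J. Phys. Soc. Japan \textbf{36} (1974),
1498.

\bibitem{WE} H.~D. Wahlquist and F.~B. Estabrook, \emph{B\"acklund
transformation for solutions of the Korteweg--de Vries equation},
Phys. Rev. Lett. \textbf{31} (1973), 1386--1390.
\end{thebibliography}

\end{document}
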